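# Pure and mixed derivatives: a short proof of Teitler's additivity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Teitler proved that if forms in disjoint variables attain the catalecticant bound, then their Waring ranks add and every minimal decomposition of their sum splits. We read both conclusions off one identity. Pure derivatives show that certain powers of the linear forms are independent. Mixed derivatives are linear relations among these powers, so their coefficients vanish. The same argument proves Teitler's theorem on cactus rank. A refinement shows that, in degree $d$, additivity persists when the ranks exceed the catalecticant bounds by a total of at most $d-2$.

## 1. Introduction

We work over $\mathbb C$ and fix integers $1\le a\le d-1$. Throughout,
$$F=F_1(\mathbf x_1)+\dots+F_k(\mathbf x_k)$$
is a sum of forms of degree $d$ in disjoint tuples of variables. A monomial is *pure* if its variables lie in one tuple, and *mixed* otherwise. For a polynomial $f$, let $\partial_f$ be the operator obtained by replacing each variable $x$ by $\partial/\partial x$.

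Let $G$ be a form of degree $d$. We write $D_a(G)$ for the span of its derivatives of order $d-a$. A *Waring decomposition* of $G$ is a shortest expression of $G$ as a sum of $d$th powers of linear forms, and its length is the rank $\operatorname{rk}G$. A Waring decomposition of $F$ *splits* if it is a sum of Waring decompositions of the $F_i$, each using only the variables $\mathbf x_i$.

**Theorem 1** (Teitler [T, Theorem 1.9]). *Suppose that $\operatorname{rk}F_i=\dim D_a(F_i)$ for every $i$. Then*
$$\operatorname{rk}F=\dim D_a(F)=\sum_i\operatorname{rk}F_i .$$
*If $d\ge3$, in particular if $a\ge 2$, then every Waring decomposition of $F$ splits.*

### Previous work

The simplest proof I know in the literature is Teitler's. He obtains the equality of ranks from the classical catalecticant bound $\operatorname{rk}F\ge\dim D_a(F)$ and the formula $D_a(F)=\bigoplus_i D_a(F_i)$. This count also appears in [CMM, §3], where it is attributed to [IK]. To split a Waring decomposition $F=\sum_j\ell_j^d$, he takes three more steps:

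1. Comparing dimensions shows that each $\ell_j^a$ belongs to $D_a(F)$.
2. The direct sum formula shows that no element of $D_a(F)$ contains a mixed monomial.
3. Expanding $\ell_j^a$ would produce a mixed monomial if $\ell_j$ involved two tuples.

He proves the analogue for cactus rank by a separate, longer argument [T, Theorem 3.4].

Macias Marques and Postinghel extended the additivity of Waring rank to the case where one summand exceeds its catalecticant bound by one [T, Corollary 1.12]. Other criteria for additivity or splitting appear in [CCC], [CCO] and [L].

### What is new

**The proof of Theorem 1 (§2).** We keep the dimension count and replace steps 1–3 by one observation: a mixed derivative of the decomposition is a linear relation among independent forms. The endpoint $a=d-1$ is reduced to $a=1$ by transposing a matrix. Teitler's proof was already short, so the saving in length here is modest. However, the splitting step now needs only the independence of the $\ell_j^a$, and not that they are derivatives of $F$.

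**The same proof for cactus rank (§3).** The saving is larger here. We do not need the monotonicity of Hilbert functions, the descent in degree by saturation, or the spans of Veronese images used in [T].

**A stronger theorem (§4).** For Waring or cactus rank, let $\delta$ be the total amount by which the ranks of the $F_i$ exceed $\dim D_a(F_i)$. We prove additivity for $\delta\le d-2$ and splitting for $\delta\le d-3$. To my knowledge this is new for $d\ge4$. For the Waring rank of two cubics, [L] has stronger additivity results.

The vanishing of mixed derivatives is a standard tool for studying direct sums (see [BBKT]), and Teitler uses it in his proof for cactus rank.

## 2. Proof of Theorem 1

Let $F=\ell_1^d+\dots+\ell_r^d$ be a Waring decomposition, so that $r\le\sum_i\operatorname{rk}F_i$. Let $p_j$ be the coefficient vector of $\ell_j$. For each monomial $m$ of degree $d-a$, the chain rule gives
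$$\partial_mF=\frac{d!}{a!}\sum_{j=1}^r m(p_j)\,\ell_j^{\,a}.\tag{1}$$

**Pure $m$.** If $m$ involves only $\mathbf x_i$, the left side is $\partial_mF_i$. Forms of degree $a\geq1$ in different tuples share no monomials, so these left sides span a space of dimension
$$\sum_i\dim D_a(F_i)=\sum_i\operatorname{rk}F_i\ \ge\ r.$$
Every right side is a combination of the $r$ forms $\ell_j^a$. Hence these forms are linearly independent, and $r=\dim D_a(F)=\sum_i\operatorname{rk}F_i$.

**Mixed $m$.** Suppose $a\le d-2$, and take $m=xy^{d-a-1}$ with $x,y$ in different tuples. The left side of (1) is zero, so every $m(p_j)$ is zero. That is, no $\ell_j$ involves both $x$ and $y$. The terms in $\mathbf x_i$ therefore sum to $F_i$, and there are $\operatorname{rk}F_i$ of them because $r$ is minimal.

For $d\ge3$ this also covers $a=d-1$, whose hypothesis is the same as that for $a=1$. Indeed, $\dim D_{d-1}(F_i)$ and $\dim D_1(F_i)$ are the row and column ranks of the matrix $(\partial_x\partial_mF_i)$, indexed by variables $x$ and monomials $m$ of degree $d-1$. ∎

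This is the whole proof of Theorem 1. The remaining sections extend it.

## 3. The same proof for cactus rank

Let $\mathbb P$ be the projective space of coefficient vectors of linear forms, and let $\mathbb P_i\subseteq\mathbb P$ be the coordinate subspace belonging to $\mathbf x_i$. A finite subscheme $Z\subset\mathbb P$ is *apolar* to a form $G$ if $\partial_fG=0$ for every form $f$ vanishing on $Z$. The *cactus rank* $\operatorname{crk}G$ is the least degree of such a scheme. For $F_i$ we take these schemes in $\mathbb P_i$.

A scheme apolar to $F$ *splits* if it is a union of schemes $Z_i\subseteq\mathbb P_i$ apolar to $F_i$. Every such union is apolar to $F$, so $\operatorname{crk}F\le\sum_i\operatorname{crk}F_i$.

**Theorem 2** (Teitler [T, Theorem 3.4]). *Suppose that $\operatorname{crk}F_i=\dim D_a(F_i)$ for every $i$. Then*
$$\operatorname{crk}F=\dim D_a(F)=\sum_i\operatorname{crk}F_i.$$
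*If $d\ge3$, then every scheme of degree $\operatorname{crk}F$ apolar to $F$ splits.*

We first rewrite apolarity so that a linear functional replaces the sum in (1). This description is standard (compare [IK] and [BBM]), and we include its proof.

Given a finite scheme $Z\subset\mathbb P$, choose a linear form $w$ vanishing at no point of $Z$. Let $A$ be the coordinate ring of $Z$ in the chart $w=1$, and let $p=(p_x)$ be the tuple of coordinate functions in $A$. Then $\dim A=\deg Z$, the $p_x$ generate $A$, and $w(p)=1$. A form $f$ vanishes on $Z$ exactly when $f(p)=0$.

Put $\ell=\sum_xp_x\,x$, a linear form with coefficients in $A$. Let $\lambda\colon A\to\mathbb C$ be a linear functional, applied to polynomials coefficient by coefficient. For a form $f$ of degree $d-t$ with $0\le t\le d$, the chain rule gives
$$\partial_f\,\lambda(\ell^d)=\frac{d!}{t!}\,\lambda\big(f(p)\,\ell^{\,t}\big).\tag{2}$$
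So $Z$ is apolar to $\lambda(\ell^d)$.

Conversely, suppose that $Z$ is apolar to $F$. Then the rule $f(p)\mapsto\partial_fF/d!$, for forms $f$ of degree $d$, is well defined and extends to a functional $\lambda$ on $A$. By (2) with $t=0$, the forms $F$ and $\lambda(\ell^d)$ have the same derivatives of order $d$. Hence
$$F=\lambda(\ell^d).$$
For such a $\lambda$, define the linear map $\varphi$ on $A$ by $\varphi(u)=\lambda(u\ell^a)$. Identity (1) becomes
$$\partial_mF=\frac{d!}{a!}\,\varphi\big(m(p)\big)\qquad(\deg m=d-a).\tag{3}$$

**Lemma 3.** *Let $Z$ be apolar to $F$. If $m(p)=0$ for all mixed monomials $m$ of some degree $t\ge2$, then $Z$ splits.*

*Proof.* If $x,y$ lie in different tuples, then $xyw^{t-2}$ is a combination of mixed monomials, so $p_xp_y=0$. Write $w=\sum_iw_i(\mathbf x_i)$ and put $e_i=w_i(p)$. Then $\sum_i e_i=1$, and $e_ip_y=0$ for $y\notin\mathbf x_i$.

Thus the $e_i$ are orthogonal idempotents, and $Z$ is the disjoint union of the schemes $Z_i=\operatorname{Spec}e_iA\subseteq\mathbb P_i$. Moreover, $e_i\ell=\sum_{x\in\mathbf x_i}p_x\,x$. Setting the variables outside $\mathbf x_i$ to zero in $F=\lambda(\ell^d)$ gives $F_i=\lambda\big((e_i\ell)^d\big)$. So $Z_i$ is apolar to $F_i$. ∎

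*Proof of Theorem 2.* Let $Z$ be apolar to $F$, of degree $r=\operatorname{crk}F$.

By (3), the image of $\varphi$ contains $D_a(F)$. The pure derivatives alone span a space of dimension $\sum_i\operatorname{crk}F_i\ge r=\dim A$. Hence $\varphi$ is injective and $r=\dim D_a(F)=\sum_i\operatorname{crk}F_i$.

If $d\ge3$, we may assume $a\le d-2$ as in §2. For mixed $m$ the left side of (3) is zero, so $m(p)=0$. By Lemma 3, $Z$ splits. ∎

## 4. Failure to split costs $d-2$

Our argument uses the kernel of $\varphi$, whereas Teitler's proof of Theorem 1 uses the mixed monomials in its image. The two arguments are dual, and their contributions to $\dim A$ can be added. In the next theorem the $F_i$ are arbitrary.

**Theorem 4.** *Let $Z$ be a finite scheme apolar to $F$, no proper subscheme of which is apolar to $F$. If $Z$ does not split, then*
$$\deg Z\ \ge\ \sum_i\dim D_a(F_i)+d-2 .$$

*Proof.* Keep the notation of §3. The kernel of $\lambda$ contains no nonzero ideal $J$, since otherwise $\operatorname{Spec}A/J$ would be apolar to $F$. The radical of the bilinear form $(u,v)\mapsto\lambda(uv)$ is an ideal contained in $\ker\lambda$, so this form is nondegenerate. (This is the known fact that minimal apolar schemes are Gorenstein [BB].)

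Let $M_t\subseteq A$ be the span of the elements $m(p)$ with $m$ mixed of degree $t$. We claim that
$$\dim M_t\ge t-1\qquad(1\le t\le d).\tag{4}$$
For $t\ge2$, Lemma 3 gives $M_t\neq0$. For such $t$, the mixed monomials of degree $t+1$ are exactly the products of a variable and a mixed monomial of degree $t$. Therefore
$$M_{t+1}=\sum_xp_xM_t\ \supseteq\ w(p)M_t=M_t .$$
Also $\lambda(M_d)=0$ by (2). If $M_{t+1}=M_t$ for some $2\le t<d$, then $M_t$ would be a nonzero ideal contained in $M_d\subseteq\ker\lambda$. So $0=M_1\subsetneq M_2\subsetneq\dots\subsetneq M_d$, which proves (4).

Let $\pi$ be the linear map that deletes the pure monomials from a form of degree $a$. By rank–nullity,
$$\dim A=\dim\ker\varphi+\dim(\operatorname{im}\varphi\cap\ker\pi)+\operatorname{rank}(\pi\varphi).$$
We bound the three terms in turn.

- By (3), $\ker\varphi$ contains $M_{d-a}$. The first term is therefore at least $d-a-1$.
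- By (3), $\operatorname{im}\varphi\cap\ker\pi$ contains $\bigoplus_iD_a(F_i)$. The second term is therefore at least $\sum_i\dim D_a(F_i)$.
- The coefficient of a monomial $m$ in $\varphi(u)$ is a multinomial coefficient times $\lambda(u\,m(p))$. So $\ker(\pi\varphi)$ is the orthogonal space of $M_a$. By nondegeneracy, the third term equals $\dim M_a\ge a-1$.

Adding the three bounds proves the theorem. ∎

The bound is sharp for every $d$. The identity
$$x^d+y^d=\frac1d\sum_{\zeta^d=1}(x+\zeta y)^d$$
gives a nonsplit apolar scheme of degree $d=2+(d-2)$. No proper subscheme is apolar, because the $d$ powers on the right are linearly independent.

**Corollary 5.** *Let $\rho$ be either $\operatorname{rk}$ or $\operatorname{crk}$, and put*
$$\delta=\sum_i\big(\rho(F_i)-\dim D_a(F_i)\big).$$

1. *If $\delta\le d-2$, then $\rho(F)=\sum_i\rho(F_i)$.*
2. *If $\delta\le d-3$, then every Waring decomposition of $F$ (for $\rho=\operatorname{rk}$), or every apolar scheme of least degree (for $\rho=\operatorname{crk}$), splits.*

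*Proof.* For cactus rank, let $Z$ be an apolar scheme of least degree. For Waring rank, let $Z$ be the set of points $[p_j]$ of a Waring decomposition. These points are distinct, by minimality. For any subset of them, the forms $\lambda(\ell^d)$ are exactly the linear combinations of the corresponding $\ell_j^d$. So in both cases $Z$ is apolar to $F$, has degree $\rho(F)$, and has no proper apolar subscheme.

If $Z$ splits, then $\rho(F)\ge\sum_i\rho(F_i)$, and in the Waring case the decomposition splits. If $Z$ does not split, Theorem 4 gives
$$\rho(F)\ge\sum_i\rho(F_i)+(d-2-\delta).$$
Since $\rho(F)\le\sum_i\rho(F_i)$ always holds, both assertions follow. ∎
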